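\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
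\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Generators and Relations for the Nil Groups of Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $R$ a ring. Hambleton and L\"uck found
generators for the Bass Nil-groups $\NK_n(RG)$ in terms of the subgroups of
prime power order. We determine all the relations. At a prime $p$ the answer
is a direct sum, over the conjugacy classes of $p$-regular elements $g$, of
the colimits of $\NK_n(RP)$ over the $p$-subgroups $P$ of the centralizer of
$g$. The computation extends to twisted Nil-groups, to infinite groups
satisfying the Farrell--Jones conjecture, and to coefficients in connective
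ring spectra. We also show that no elementary group can be left out of the
induction theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{one}

For a ring $R$ with unit, a group $G$ and $n\in\bZ$, the Bass Nil-group
$\NK_n(RG)$ is defined by the splitting
$$K_n(RG[t])=K_n(RG)\oplus \NK_n(RG).$$
Using the skew polynomial ring of an automorphism $\alpha$ instead, one obtains
the twisted Nil-group $\NK_n(RG,\alpha)$. For finite $G$, these groups account
for all the Nil-terms of virtually cyclic groups \cite{DKR}. A non-zero Bass
Nil-group is never finitely generated \cite{Fa}, \cite{We}, and few have been
calculated. The purpose of this paper is to express them exactly in terms of
the Nil-groups of $p$-groups.

Given a subgroup $P\le G$, an element $g$ of its centralizer $C_G(P)$ and an
integer $k\ge1$, let
$$\sigma_{g,k}\colon \NK_n(RP)\to \NK_n(RG)$$
be induced by the ring homomorphism $RP[t]\to RG[t]$ with $t\mapsto gt^k$.
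This is the map $V_k\circ\phi(P,g)$ of Hambleton and L\"uck (see
\cite[\S\S2, 4]{HL}). They proved \cite[Theorem A]{HL} that for finite $G$ the
localization $\NK_n(RG)_{(p)}$ is generated by the images of those
$\sigma_{g,k}$ for which $P$ is a $p$-group, $g$ is $p$-regular (that is, of
order prime to $p$), and each prime factor of $k$ divides the order of $g$.
They asked how these images fit together \cite[\S5]{HL}. L\"uck
\cite[\S1.6]{L1} extended the surjectivity to twisted Nil-groups of finite
groups, and pointed out that the argument gives computability from
$p$-elementary groups. Chinburg, Pappas and Taylor \cite{CPT} recently used the
surjectivity in proving that $\NK_n(\bZ G)$ has finite exponent. Our first
result supplies the relations, and needs no localization.

\begin{thmA}
Let $R$ be a ring, $G$ a finite group and $n\in\bZ$. Consider symbols
$[P,g,k;x]$, where $P\le G$ is trivial or of prime power order, $g\in C_G(P)$,
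$k\ge1$ and $x\in\NK_n(RP)$. Let $D$ be the abelian group which they generate,
subject to additivity in $x$ and the relations
\begin{align}
[P,g,k;x]&=[Q,aga^{-1},k;(c_a)_*x],\tag{R1}\\
[P,g,k;\sigma_{z,m}x]&=[P,zg^m,km;x].\tag{R2}
\end{align}
Here $c_a\colon P\to Q$ is conjugation by an element $a\in G$ with
$aPa^{-1}\le Q$ and $aga^{-1}\in C_G(Q)$, the element $z$ lies in the centre
of $P$, and $m\ge1$. Then $[P,g,k;x]\mapsto\sigma_{g,k}x$ is an isomorphism
$D\cong\NK_n(RG)$.
\end{thmA}

At a prime $p$ the presentation can be solved. For a ring $A$, let $V_k$ and
$F_k$ be the Verschiebung and Frobenius operators on $\NK_n(A)$, given by
induction and transfer along $t\mapsto t^k$. Let
$T_n(A)\subseteq\NK_n(A)_{(p)}$ be the common kernel of the $F_q$, for the
primes $q\ne p$. Each element of $\NK_n(A)_{(p)}$ is uniquely a finite sum
$\sum_{p\nmid k}V_kx_k$ with $x_k\in T_n(A)$ (see Section~\ref{two}). For
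$g\in C_G(P)$ define
$$\Psi_g\colon\NK_n(RP)_{(p)}\to\NK_n(RG)_{(p)},\qquad
\sum V_kx_k\mapsto\sum\sigma_{g,k}x_k .$$

\begin{thmB}
For every ring $R$, finite group $G$, prime $p$ and $n\in\bZ$, the maps
$\Psi_g$ induce an isomorphism
$$\bigoplus_{(g)}\ \colim_{P\le C_G(g)}\NK_n(RP)_{(p)}
\xrightarrow{\ \cong\ }\NK_n(RG)_{(p)} .$$
The sum is over the conjugacy classes of $p$-regular elements. The colimit is
over the $p$-subgroups of $C_G(g)$, with respect to inclusions and conjugations
in $C_G(g)$.
\end{thmB}

Both theorems come from a formula for $\Gamma=G\rtimes_\alpha\bZ$, in which
$G$ need not be finite. Here $\Gamma$ may act on $R$, and group rings are then
skew group rings. Let $\deg\colon\Gamma\to\bZ$ be the projection, and put
$\Gamma_m=\deg^{-1}(m\bZ)$. Two elements $\gamma,\delta$ of positive degree
belong to the same \emph{$p$-class} $[\gamma]$ if some $\gamma^{p^a}$ is
conjugate to some $\delta^{p^b}$. We call $\gamma$ \emph{stable} if all the
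$\gamma^{p^a}$ have the same centralizer. For finite $G$ these centralizers
have finite index, so every $p$-class has a stable member.

Put $W(\gamma)=C_\Gamma(\gamma)/\la\gamma\ra$, and let $\cO(\gamma)$ be the
category of orbits $W(\gamma)/P$ with $P$ a finite $p$-group. The preimage
$\widetilde P\le\Gamma$ has the form $P_0\rtimes_\beta\bZ$, where $P_0$ and
$\beta$ have $p$-power order. Let
$T_n(\widetilde P)\subseteq\NK_n(RP_0,\beta)_{(p)}$ be the common kernel of the
transfers to $P_0\rtimes q\bZ$, for the primes $q\neq p$. These groups form a
functor on $\cO(\gamma)$. In Section~\ref{five} we realize them as the homotopy
groups of a functor $\bT$ to spectra.

\begin{thmC}
Let $R$ be a ring with an action of $\Gamma=G\rtimes_\alpha\bZ$, let $p$ be a
prime, and let $n\in\bZ$.
\begin{enumerate}
\item If $G$ is finite, and stable representatives of the $p$-classes are
chosen, then induction gives an isomorphism
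$$\bigoplus_{[\gamma]}\ \colim_{\cO(\gamma)}T_n(\widetilde P)
\xrightarrow{\ \cong\ }\NK_n(RG,\alpha)_{(p)}.$$
\item Let $G$ be arbitrary. Suppose that the Farrell--Jones assembly map for
$K_*(R\Gamma_m)$ is bijective for each $m\ge1$. Then
$$\NK_n(RG,\alpha)_{(p)}\cong\bigoplus_{[\gamma]}\ \colim_{a\to\infty}\
\pi_n\Big(\hocolim_{\cO(\gamma^{p^a})}\bT\Big).$$
\end{enumerate}
\end{thmC}

For $\Gamma=G\times\bZ$ the hypothesis of (ii) holds whenever $G$ satisfies the
Full Farrell--Jones conjecture, for instance when $G$ is hyperbolic or CAT(0)
(see \cite{L2}). The rational version has the shape of Burghelea's formula for
Hochschild homology \cite{Bu}. For free abelian $G$ it should be compared with
\cite{Da}.

\begin{corD}
If $G$ satisfies the Full Farrell--Jones conjecture, then for every ring $R$
$$\NK_n(RG)\otimes\bQ\cong\bigoplus_{(g)}\bigoplus_{i\ge0}
H_i(C_G(g);\bQ)\otimes\NK_{n-i}(R),$$
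where $(g)$ runs over all conjugacy classes of $G$.
\end{corD}

The Nil-groups of $p$-groups remain as input to these formulas. The next result
shows that induction cannot reduce them further, and that the family of
$p$-elementary groups in \cite[Corollary B]{HL} is the smallest possible. A
\emph{$p$-elementary} group is the product of a finite $p$-group and a cyclic
group of order prime to $p$.

\begin{thmE}
Let $p$ be a prime. For a finite group $G$, let $\overline{\NK}_n(RG)$ be the
quotient of $\NK_n(RG)_{(p)}$ by the images of induction from all proper
subgroups.
\begin{enumerate}
\item $\overline{\NK}_0(\bZ G)\ne0$ if and only if $G$ is $p$-elementary and
$p^2$ divides $|G|$.
\item For each $n\in\bZ$ there is a ring $R$, independent of $G$, such that
$\overline{\NK}_n(RG)\ne0$ if and only if $G$ is $p$-elementary.
\end{enumerate}
\end{thmE}

L\"uck \cite[\S1.6]{L1} asked whether his surjectivity theorem survives for
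stable $\infty$-categories, where the Swan ring no longer acts. We answer this
for modules over connective ring spectra. The sphere spectrum gives the
Nil-terms of Waldhausen's $A$-theory. The question for general stable
$\infty$-categories is not settled here.

\begin{thmF}
Theorems A, B and C hold for every connective ring spectrum $R$.
\end{thmF}

As in \cite{HL} and \cite{L1}, the ingredients are Dress induction, Farrell's
vanishing lemma and a Farrell--Hsiang argument with finite quotients of
$\Gamma$. In \cite{HL} the finite quotient depends on the element to be
induced. We first split the Nil-groups into weights. In each weight a single
finite quotient serves for the whole Mackey functor, and Dress's theory then
gives a resolution. The shape of Theorem B is modelled on Oliver's formulas for
$p$-adic group rings \cite[Chapters 11, 12]{Ol}, and the $p$-classes are a
variant of the commensurability classes of L\"uck and Weiermann \cite{LW}.

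\section{Nil-groups and weights}\label{two}

Let $\Gamma=G\rtimes_\alpha\bZ$ act on $R$, with $G$ arbitrary. For the sake of
Corollary D we allow $p=0$ in Sections \ref{two}, \ref{three} and \ref{five}.
In that case $\bZ_{(p)}=\bQ$, every positive integer is prime to $p$, and the
only power of $p$ is $1$.

For $H\le\Gamma$, write $H^0$, $H^+$ and $H^-$ for the sets of elements of
degree $0$, $\ge0$ and $\le0$. Define $d(H)\ge0$ by $\deg H=d(H)\bZ$. Suppose
that $d(H)>0$, and let $w(H)$ be the largest divisor of $d(H)$ prime to $p$. An
element $t\in H$ of degree $d(H)$ identifies $RH^+$ with a skew polynomial ring
$(RH^0)_\beta[t]$. The twisted Bass--Heller--Swan theorem \cite{Gra},
\cite{LS} states that
\begin{equation}\label{bhs}
K_n(RH)\cong\pi_n\big(\bK(RH^0)_{h\bZ}\big)\oplus\NK_n(RH^0,\beta)
\oplus\NK_n(RH^0,\beta^{-1}).
\end{equation}
The first summand comes from the mapping torus of $\beta$, and the other two
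from the inclusions $RH^\pm\subset RH$. For every $H$ we put
$$N_n(H)=\coker\big(K_n(RH^0)\to K_n(RH^+)\big)_{(p)} .$$
This is $\NK_n(RH^0,\beta)_{(p)}$ if $d(H)>0$, and zero otherwise.

Let $\Delta\le\Gamma$. A finite $\Delta$-set $X$ acts on $K_n(RH)$, for all
$H\le\Delta$, by tensoring with its permutation module. This action of the
Burnside ring commutes with induction, transfer and conjugation in $\Delta$.
On $K_n(RH)$ the operator $[X]$ is the sum of the maps $\ind_J^H\res^H_J$ over
the $H$-orbits $H/J$ of $X$.

The next three lemmas are known for rings (see \cite{HL}, \cite{Gru},
\cite{L1}). We prove them in Section~\ref{seven} in a way which also covers
ring spectra. A finite group is \emph{$p$-hyperelementary} if it has a normal
cyclic subgroup of order prime to $p$ and of $p$-power index.

\begin{lemma}\label{mackey}
On the finite index subgroups of $\Delta$, the functor $N_n$ is a subquotient
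of the Mackey functor $H\mapsto K_n(RH)_{(p)}$.
\end{lemma}

\begin{lemma}[Farrell]\label{farrell}
Each $x\in N_n(H)$ restricts to zero in $N_n(H\cap\Gamma_m)$ for all
sufficiently large $m$.
\end{lemma}

\begin{lemma}[Dress]\label{dress}
Fix $n$ and a finite quotient $\pi\colon\Delta\to F$. Some $\bZ_{(p)}$-linear
combination of the $[\Delta/\pi^{-1}E]$, with $E\le F$ $p$-hyperelementary,
acts as the identity on $K_n(RH)_{(p)}$ for all $H\le\Delta$.
\end{lemma}

In the rest of this section $k,l,m$ are positive integers prime to $p$. The
elements $u_m=\frac1m[\Gamma/\Gamma_m]$ satisfy
$u_lu_m=u_{\operatorname{lcm}(l,m)}$. By Lemma~\ref{farrell}, almost all of
them vanish on any given element of $N_n(H)$. We may therefore define operators
$$e_k=u_k\prod_{q\ne p}(1-u_{kq})=\sum_m\mu(m)u_{km}$$
on $N_n$, where $q$ runs over primes and $\mu$ is the M\"obius function. They
commute with all induction, transfer and conjugation maps. These are Cartier's
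idempotents for the Witt vector action of \cite{St}, \cite{We}, written in the
Burnside ring as in \cite{DS}.

For $d(H)>0$, let $T_n(H)\subseteq N_n(H)$ be the common kernel of the
transfers to the subgroups $H\cap\Gamma_{qd(H)}$, for the primes $q\ne p$.

\begin{lemma}\label{weights}
We have $N_n=\bigoplus_ke_kN_n$. The operator $u_m$ is the identity on $e_kN_n$
if $m\mid k$, and is zero on it otherwise. If $d(H)>0$, then $e_kN_n(H)=0$
unless $w(H)\mid k$, and $e_{w(H)}N_n(H)=T_n(H)$.
\end{lemma}

\begin{proof}
If $m\mid k$ then $u_mu_k=u_k$. Otherwise $\operatorname{lcm}(m,k)$ is a
multiple of some $kq$, and $u_mu_k(1-u_{kq})=0$. This gives the action of
$u_m$, and shows that the $e_k$ are orthogonal idempotents. Their sum is
$u_1=1$ by M\"obius inversion.

The group $H$ acts trivially on $\Gamma/\Gamma_{w(H)}$, so $u_{w(H)}=1$ on
$N_n(H)$. This gives the vanishing statement. For $k=w(H)$ it follows that
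$e_kN_n(H)$ is the common kernel of the $u_{kq}$. Put
$J=H\cap\Gamma_{kq}=H\cap\Gamma_{qd(H)}$. Then $u_{kq}$ acts as
$\frac1q\ind_J^H\res_J^H$ on $N_n(H)$ and as the identity on $N_n(J)$. So it
has the same kernel as $\res^H_J$.
\end{proof}

Take $\Gamma=\bZ$, acting trivially on a ring $A$. For the subgroup $k\bZ$ we
have $\res\circ\ind=k$ and $\ind\circ\res=ku_k$. Hence $V_k$ maps
$T_n(A)=e_kN_n(k\bZ)$ isomorphically onto $e_kN_n(\bZ)$, and we recover the
natural isomorphism
\begin{equation}\label{cartier}
(V_k)\colon\bigoplus_kT_n(A)\xrightarrow{\ \cong\ }\NK_n(A)_{(p)} .
\end{equation}

We regard a Mackey functor $L$ on the finite index subgroups of $\Delta$ as a
functor of finite orbits, and extend it to arbitrary disjoint unions of finite
orbits by direct sums. The following argument is due to Dress \cite{Dr}.

\begin{lemma}\label{acyclic}
Let $Y$ be a disjoint union of finite $\Delta$-orbits. Suppose that some linear
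combination of finite $\Delta$-sets, each admitting a map to $Y$, acts as the
identity on $L$. Then the complex
$$\cdots\to L(Y^3)\to L(Y^2)\to L(Y)\to L(\pt)\to0,$$
with differential the alternating sum of the projections, is exact.
\end{lemma}

\begin{proof}
Given $f\colon X\to Y$ with $X$ finite, let $h$ be the composite
$$L(Y^s)\xrightarrow{\ \pr^*\ }L(X\times Y^s)
\xrightarrow{(f\times1)_*}L(Y^{s+1}).$$
The face maps satisfy $d_0h=[X]$, and $d_{i+1}h=hd_i$ by the double coset
formula. So $[X]$ is null-homotopic, and therefore so is the identity.
\end{proof}

\section{Subgroups of $G\rtimes\bZ$}\label{three}

We call $H\le\Gamma$ \emph{basic} if it has a central element $\gamma$ of
positive degree such that $H/\la\gamma\ra$ is a finite $p$-group. Every
subgroup $J$ of a basic group with $d(J)>0$ is again basic. Two elements of $H$
with the same degree have the same $p^b$-th power for large $b$, since both
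powers then lie in $\la\gamma\ra$.

The next lemma is a variant of \cite[Lemma 3.2]{HL}.

\begin{lemma}\label{quotient}
Let $\Delta\le\Gamma$, with $\Delta^0$ finite and $d(\Delta)>0$, and let $k$ be
prime to $p$. There is a finite quotient $\pi\colon\Delta\to F$ with the
following property. If $E\le F$ is $p$-hyperelementary and $H=\pi^{-1}E$
satisfies $w(H)\mid k$, then $H$ is basic.
\end{lemma}

\begin{proof}
Since $\Delta^0$ is finite, $\Delta$ has a central element $c$ of positive
degree. Put $r=k|\Delta^0|$ and $F=\Delta/\la c^r\ra$. The projection $\pi$ is
injective on $\Delta^0$. Let $E$ and $H$ be as stated, and let $C\le E$ be the
normal cyclic subgroup of order prime to $p$ and of $p$-power index.

Suppose that a prime $q\ne p$ divides $|H^0|$. The index $[\la c\ra H:H]$
divides $r$, and it also divides
$$[\Delta:H]=[\Delta^0:H^0]\cdot d(H)/d(\Delta).$$
As $w(H)\mid k$ and $q$ divides $|H^0|$, the $q$-part of $[\Delta:H]$ is
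smaller than that of $r$. Hence $c^{r/q}\in H$. Its image in $E$ has order $q$,
and lies outside $\pi(H^0)$ because $\deg c^{r/q}$ is not a multiple of
$\deg c^r$. So $E$ has two subgroups of order $q$. Both lie in the cyclic group
$C$, which is absurd.

Thus $H^0$ is a $p$-group. The normal subgroups $\pi(H^0)$ and $C$ of $E$ have
coprime orders, so they commute. Choose $t\in H$ of degree $d(H)$, and a power
$\gamma=t^{p^b}$ with $\pi(\gamma)\in C$. Then $\gamma$ commutes with $H^0$ and
with $t$, and $H/\la\gamma\ra$ has order $p^b|H^0|$.
\end{proof}

\begin{proposition}\label{key}
Let $\Delta$ and $k$ be as in Lemma~\ref{quotient}. Some $\bZ_{(p)}$-linear
combination of the $[\Delta/H]$, with $H\le\Delta\cap\Gamma_k$ basic, acts as
the identity on the Mackey functor $e_kN_n$ of $\Delta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{dress} to the quotient just constructed. By
Lemma~\ref{mackey}, the resulting combination $\sum a_H[\Delta/H]$ acts as the
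identity on $e_kN_n$. The operator $[\Delta/H]$ factors through the values of
$e_kN_n$ on subgroups of conjugates of $H$. If $w(H)\nmid k$, these values
vanish by Lemma~\ref{weights}, and the term can be dropped. In the remaining
terms $H$ is basic. We may replace $[\Delta/H]$ by $u_k[\Delta/H]$, which is a
$\bZ_{(p)}$-multiple of $[\Delta/(H\cap\Gamma_k)]$.
\end{proof}

Let $\cO_k$ be the full subcategory of the orbit category of $\Gamma$ on the
$\Gamma/H$ with $H$ basic and $w(H)=k$. Put $\cO=\coprod_k\cO_k$. By
Lemma~\ref{weights}, $T_n$ is a functor on $\cO$, equal to $e_kN_n$ on $\cO_k$.
Sending $W(\gamma)/P$ to $\Gamma/\widetilde P$ makes $\cO(\gamma)$ a
subcategory of $\cO$, whose morphisms are those given by elements of
$C_\Gamma(\gamma)$. The subcategories $\cO(\gamma^{p^a})$ increase with $a$.

\begin{lemma}\label{components}
\mbox{}
\begin{enumerate}
\item For any choice of representatives of the $p$-classes, the functor
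$\coprod_{[\gamma]}\bigcup_a\cO(\gamma^{p^a})\to\cO$ is an equivalence.
\item If $\gamma$ is stable, then each inclusion
$\cO(\gamma)\subseteq\cO(\gamma^{p^a})$ is cofinal.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor in (i) is faithful, and it is essentially surjective by the
definition of a basic group. Let $\gamma,\delta$ be chosen representatives, and
take objects $\Gamma/J$ of $\cO(\gamma^{p^a})$ and $\Gamma/H$ of
$\cO(\delta^{p^b})$. A morphism between them in $\cO$ is given by an element
$x$ with $x^{-1}Jx\le H$. Since $w(J)=w(H)$, we can increase $a$ and $b$ until
the elements $x^{-1}\gamma^{p^a}x$ and $\delta^{p^b}$ of $H$ have the same
degree, and then until they are equal. It follows that $\gamma=\delta$, that
$a=b$, and that $x$ centralizes $\gamma^{p^a}$. So the functor is full.

The inclusion in (ii) has the left adjoint
$\Gamma/H\mapsto\Gamma/H\la\gamma\ra$, so it is cofinal.
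\end{proof}

\section{The Proofs for Finite Groups}\label{four}

\begin{proof}[Proof of Theorem C(i)]
Fix $k$ prime to $p$, and let $Y_k=\coprod\Gamma/H$, where $H$ runs over the
basic subgroups of $\Gamma_k$. By Proposition~\ref{key} and
Lemma~\ref{acyclic}, the group $e_kN_n(\Gamma)$ is the coequalizer of
$$e_kN_n(Y_k\times Y_k)\rightrightarrows e_kN_n(Y_k).$$
Every orbit of $Y_k\times Y_k$ is isomorphic to an orbit of $Y_k$, and the
graph of every map between orbits of $Y_k$ occurs among them. The coequalizer
is therefore the colimit of $e_kN_n$ over the full category of orbits of
$Y_k$. An object outside $\cO_k$ has $w(H)$ a proper multiple of $k$. It has
value zero, and receives no map from $\cO_k$. Hence
$$\colim_{\cO_k}T_n\xrightarrow{\ \cong\ }e_kN_n(\Gamma).$$
Now sum over $k$, and apply Lemmas \ref{weights} and \ref{components}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Gamma=G\times\bZ$ act trivially on $R$. The $p$-th power map permutes the
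$p$-regular elements of $G$. So each $p$-class contains an element
$\gamma=(g,k)$ with $g$ $p$-regular and $p\nmid k$, and this element is unique
up to conjugacy. It is stable, with centralizer $C_G(g)\times\bZ$.

The group $C_G(g)$ embeds in $W(\gamma)$ as a normal subgroup of index $k$.
Thus the $p$-subgroups of $W(\gamma)$ are the $p$-subgroups $P$ of $C_G(g)$,
and $\widetilde P=P\times\la\gamma\ra$. Identify $RP[t]$ with
$R\widetilde P^+$ by $t\mapsto\gamma$. Then $T_n(\widetilde P)=T_n(RP)$,
compatibly with inclusions and conjugations in $C_G(g)$, and induction to
$\Gamma$ becomes $\sigma_{g,k}$. Conjugation by the central factor $\bZ$ is
trivial. Theorem C(i) now reads
\begin{equation}\label{fine}
(\sigma_{g,k})\colon\bigoplus_{p\nmid k}\ \bigoplus_{(g)}\
\colim_{P\le C_G(g)}T_n(RP)\xrightarrow{\ \cong\ }\NK_n(RG)_{(p)} .
\end{equation}
Move the sum over $k$ inside the colimit, and use \eqref{cartier}.
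\end{proof}

\begin{proof}[Proof of Theorem A]
Relation (R1) holds in $\NK_n(RG)$ because inner automorphisms act trivially.
Relation (R2) holds because $t\mapsto zt^m$ followed by $t\mapsto gt^k$ is
$t\mapsto zg^mt^{km}$. So the map $D\to\NK_n(RG)$ is defined, and it suffices
to prove that it is bijective at each prime $p$. By (R1), the isomorphism
\eqref{fine} lifts to a homomorphism $j$ into $D_{(p)}$. We must show that each
$[P,g,k;x]$, with $x\in\NK_n(RP)_{(p)}$, lies in the image of $j$.

First let $P$ be a $p$-group. Write $k=p^al$ with $p\nmid l$, and write
$g=zh^{p^a}$, where $z,h\in\la g\ra$, the order of $z$ is a power of $p$, and
$h$ is $p$-regular. Then $Q=\la P,z\ra$ is a $p$-group centralized by $g$. Let
$x'$ be the image of $x$ in $\NK_n(RQ)_{(p)}$. By \eqref{cartier} we can write
$\sigma_{z,p^a}x'=\sum_{p\nmid m}V_mx_m$ with $x_m\in T_n(RQ)$. Since
$V_m=\sigma_{1,m}$, the relations give
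$$[P,g,k;x]=[Q,g,k;x']=[Q,h,l;\sigma_{z,p^a}x']=\sum_m[Q,h^m,lm;x_m].$$
This lies in the image of $j$.

Now let $P$ be a $q$-group with $q\ne p$. By \eqref{fine} for the group $P$, we
may assume that $x=\sigma_{z,m}y$ with $z\in P$ and $y\in T_n(R)$. Let $y'$ be
the image of $y$ in $\NK_n(R\la z\ra)_{(p)}$. Then
$$[P,g,k;x]=[\la z\ra,g,k;\sigma_{z,m}y']=[\la z\ra,zg^m,km;y']
=[1,zg^m,km;y],$$
and the first case applies.
\end{proof}

\section{Infinite Groups}\label{five}

All spectra in this section are localized at $p$. A functor $\mathbf E$ from
$\Gamma$-orbits to spectra extends to $\Gamma$-CW complexes, and
$\pi_*\mathbf E(X)$ is the associated equivariant homology theory \cite{DL}.
For a $\Gamma$-set $Y$, let $E(Y)$ be the realization of $[s]\mapsto Y^{s+1}$.
It is a classifying space for the family of subgroups which fix a point of $Y$.

For an orbit $S$, let $\cA(S)$ be the additive category generated by the
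objects $s\in S$, with morphisms $s\to s'$ the finite sums
$\sum r_\gamma\gamma$ over elements with $\gamma s=s'$. Allowing only
$\gamma\in\Gamma^\pm$, or only $\gamma\in G$, gives subcategories $\cA^\pm(S)$
and $\cA^0(S)$. Let $\bK(S)$ be the non-connective $K$-theory spectrum of
$\cA(S)$. Let $\bN^\pm(S)$ be the fibre on $K$-theory of the augmentation
$\cA^\pm(S)\to\cA^0(S)$. The category $\cA(S)$ is a twisted Laurent extension
of $\cA^0(S)$. So the Bass--Heller--Swan theorem for additive categories
\cite{LS} says that the natural map
\begin{equation}\label{bhs2}
\bK(S\times\bR)\vee\bN^+(S)\vee\bN^-(S)\to\bK(S)
\end{equation}
is an equivalence. Here $\Gamma$ acts on $\bR$ through $\deg$, so that the
first term is the mapping torus.

We write $\bN=\bN^+$. Then $\pi_n\bN(\Gamma/H)=N_n(H)$. Indeed, if $d(H)=0$ the
first summand of \eqref{bhs2} already maps by an equivalence. If $d(H)>0$, the
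inclusion of the base point of $\Gamma/H$ maps the localization of \eqref{bhs}
to \eqref{bhs2} summand by summand. It is an isomorphism on the sum, and hence
on each summand.

For $k$ prime to $p$, put
$$E_k=E(\Gamma/\Gamma_k),\qquad
E_k'=E\Big(\coprod_{q\ne p}\Gamma/\Gamma_{kq}\Big).$$
The projection $E'_k\to E_k$ defines a $\Gamma$-homology theory
$$\bT_k(X)=\cofib\big(\bN(X\times E'_k)\to\bN(X\times E_k)\big).$$

\begin{lemma}\label{spectrum}
There is a natural isomorphism $\pi_n\bT_k(\Gamma/H)\cong e_kN_n(H)$.
\end{lemma}

\begin{proof}
Let $Y=\coprod_{m\in I}\Gamma/\Gamma_m$, for a set $I$ of positive integers
prime to $p$. Consider the skeletal spectral sequence for
$\bN(\Gamma/H\times E(Y))$. Its $E^1$-term, with its augmentation to $N_*(H)$,
is the sum over $j$ of the complexes of Lemma~\ref{acyclic} for $\Delta=H$ and
$L=e_jN_*$. If some $m\in I$ divides $j$, the $j$-th complex is exact, since
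$u_m$ acts as the identity. Otherwise all its terms other than $L(\pt)$ vanish,
by Lemma~\ref{weights}. So the spectral sequence collapses, and
$\pi_n\bN(\Gamma/H\times E(Y))$ maps isomorphically onto the sum of those
$e_jN_n(H)$ for which $j$ is a multiple of some $m\in I$. For $E_k$ we get all
multiples of $k$, and for $E'_k$ the proper multiples.
\end{proof}

We define $\bT$ on $\cO$ to be $\bT_k$ on $\cO_k$. Thus $\pi_n\bT=T_n$.

\begin{proof}[Proof of Theorem C(ii)]
We combine Dress induction with the transitivity principle, as in \cite{BL}.
Let $X$ be the classifying space of $\Gamma$ for virtually cyclic subgroups. By
\eqref{bhs2}, the map $\bN(X\times\Gamma/\Gamma_m)\to\bN(\Gamma/\Gamma_m)$ is a
retract of the assembly map for $\Gamma_m$, so it is an equivalence. All
isotropy groups of $E_k$ and $E_k'$ have the form $\Gamma_m$. Induction over
their cells gives $\bT_k(X)\simeq\bT_k(\pt)$.

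Again let $Y_k=\coprod\Gamma/H$, over the basic $H\le\Gamma_k$. We claim that
$$\bT_k(\Gamma/\Delta\times E(Y_k))\to\bT_k(\Gamma/\Delta)$$
is an equivalence for each virtually cyclic $\Delta$. If $d(\Delta)=0$, both
sides are contractible. Otherwise $\Delta^0$ is finite. The infinite
$\Delta$-orbits then have isotropy in $G$, where $N_*$ vanishes. So by
Lemma~\ref{spectrum} the augmented $E^1$-term is the complex of
Lemma~\ref{acyclic} for $e_kN_*$ and the union of the finite $\Delta$-orbits of
$Y_k$. It is exact by Proposition~\ref{key}, which proves the claim.

Basic groups are virtually cyclic, so $X\times E(Y_k)\simeq E(Y_k)$. Induction
over the cells of $X$ now gives $\bT_k(E(Y_k))\simeq\bT_k(\pt)$. The left side
is the homotopy colimit of $\bT_k$ over the orbits which map to $Y_k$
\cite{DL}. Such an orbit outside $\cO_k$ has contractible value, and receives
no map from $\cO_k$. The diagram is therefore the homotopy left Kan extension
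of its restriction to $\cO_k$, and
\begin{equation}\label{weightk}
e_kN_n(\Gamma)\cong\pi_n\hocolim_{\cO_k}\bT .
\end{equation}
Sum over $k$ and apply Lemma~\ref{components}(i).
\end{proof}

\begin{proof}[Proof of Corollary D]
Take $p=0$, $\Gamma=G\times\bZ$ and $k=1$ in \eqref{weightk}. The left side is
$T_n(RG)$. The category $\cO_1$ is a groupoid, with one component for each
conjugacy class $(g)$. This component contains $\Gamma/\la\gamma\ra$, where
$\gamma=(g,1)$, with automorphism group $C=C_G(g)$.

Put $Z=C_\Gamma(\gamma)=C\times\la\gamma\ra$. The construction of $\bT_1$ is
natural for degree-preserving homomorphisms of groups together with equivariant
maps of sets. Apply it to
$$(\Gamma,\Gamma/\la\gamma\ra)\leftarrow(Z,Z/\la\gamma\ra)\to
(\la\gamma\ra,\pt).$$
Both maps are $C$-equivariant, with trivial action on the right, and both
induce equivalences by Lemma~\ref{spectrum}. So the component contributes the
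homology of $BC$ with coefficients in a rational spectrum whose homotopy groups
are $T_*(R)$. Hence
$$T_n(RG)\cong\bigoplus_{(g)}\bigoplus_iH_i(C_G(g);\bQ)\otimes T_{n-i}(R).$$
Now use \eqref{cartier} for both $RG$ and $R$.
\end{proof}

\section{Examples}\label{six}

In this section $G$ is finite, $p$ is a prime, and there is no twisting. We
begin with the questions raised in \cite[Example 5.1]{HL}.

\begin{example}
Let $g$ be $p$-regular, $P\le C_G(g)$ a $p$-group, and $p\nmid k$. We have
$\sigma_{g,k}V_m=\sigma_{g^m,km}$. So, in terms of \eqref{fine}, the image of
$\sigma_{g,k}$ on $\NK_n(RP)_{(p)}$ is the direct sum, over $m$ prime to $p$,
of the images of $T_n(RP)$ in the summands indexed by $(g^m,km)$.

The map $\Phi_{\{1\}}$ of \cite{HL} is the sum of the $\sigma_{h,k}$ for which
$P=1$, $h$ is $p$-regular, and each prime factor of $k$ divides the order of
$h$. Every index in \eqref{fine} equals $(h^m,km)$ for such a pair and some $m$
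prime to the order of $h$. Moreover, $T_n(R)\to\colim_PT_n(RP)$ is split by the
augmentations $RP\to R$. So the image of $\Phi_{\{1\}}$ is a direct summand,
consisting of one copy of $\NK_n(R)_{(p)}$ for each $p$-regular class.
\qed
\end{example}

\begin{example}
If $C_G(g)$ has an abelian Sylow $p$-subgroup $S$, then by Burnside's fusion
theorem its summand in Theorem B is the group of coinvariants of
$\NK_n(RS)_{(p)}$ under the normalizer of $S$ in $C_G(g)$. For instance, for
every regular noetherian ring $R$ and every $n$,
$$\NK_n(RA_5)\cong\NK_n(R[C_2\times C_2])_{C_3}\oplus\NK_n(RC_3)_{C_2}
\oplus\NK_n(RC_5)_{C_2}.$$
Here we use that $\NK_n(R)=0$, and that the centralizer of a non-trivial
element of $A_5$ has prime power order.
\qed
\end{example}

The next two examples concern $p$-groups. The first uses a polynomial version
of Swan's projective ideals \cite{Sw1}.

\begin{example}\label{swan}
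We show that $\overline{\NK}_0(\bZ P)\ne0$ for every $p$-group $P$ of order at
least $p^2$. Put $A=\bZ[t]$ and $\bar A=A/p^2$, and let $M$ be a finitely
generated projective $AP$-module. The invertible module $\det_AM$ has a
generator $\omega$, unique up to sign. The kernel of $\bar AP\to\bF_p[t]$ is
nilpotent, so $M/p^2$ has an $\bar AP$-basis $(b_i)$. The exterior product of
the elements $gb_i$, for $g\in P$, equals $f\omega$ for a unit $f\in\bar A$.
Such a unit is constant modulo $p$, and we put
$$\nu(M)=f'(0)/f(0)\in p\bZ/p^2\bZ .$$
A change of basis $U(t)$ adds to $\nu(M)$ the trace over $\bZ/p^2$ of
$U(0)^{-1}U'(0)$. This is an endomorphism of a free $(\bZ/p^2)P$-module, so its
trace is a multiple of $|P|$, and hence zero. Thus $\nu$ is well defined. It is
additive, and vanishes on modules extended from $\bZ P$, so it defines a
homomorphism on $\NK_0(\bZ P)$. If $M$ is induced from a proper subgroup $Q$,
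an induced basis gives $f=\pm f_1^{[P:Q]}$ for a unit $f_1$. So $\nu(M)=0$ in
that case.

Now let $s=1+pt$ and $\theta=\sum_{g\in P}g$, and let $M$ be the ideal
$(s,\theta)$ of $AP$. It becomes free after inverting either $s$ or $p$, so it
is projective. The elements $\theta$ and $sg$, for $g\ne1$, form an $A$-basis.
Since $s$ is a unit of $\bar A$, we have $M/p^2=\bar AP$, with basis $1$. Hence
$f=\pm s^{1-|P|}$ and $\nu(M)=p\ne0$.
\qed
\end{example}

\begin{example}\label{milnor}
For each $n$ we construct a ring $R$ such that $\overline{\NK}_n(RP)\neq0$ for
all finite $p$-groups $P$. We use the Mayer--Vietoris sequence of a Milnor
square in degrees $\le1$ \cite[Chapter XII]{Ba}.

Let $R_0=\bZ\times_{\bZ/p^2}\bZ$. Then $\NK_0(R_0)\cong\NK_1(\bZ/p^2)$, which
is isomorphic to $t\bF_p[t]$, and $\NK_0(R_0/p)=0$ because $R_0/p$ is finite.
Given $R_n$ with $n\le0$, choose a free associative ring $B$ mapping onto it,
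and put $R_{n-1}=B\times_{R_n}B$. All these rings are additively torsion-free,
so the pull-back squares remain pull-backs modulo $p$. The Nil-groups of $B$
and $B/p$ vanish \cite{Ge}. Therefore, for all $n\le0$,
$$\NK_n(R_n)\cong t\bF_p[t],\qquad \NK_n(R_n/p)=0 .$$

Let $R=R_n$. We claim that $\res^P_1\colon\NK_n(RP)\to\NK_n(R)$ is onto. We may
assume that $P\ne1$. The ring $RP$ is the pull-back of $R$ and $RP/(\theta)$
over $R/|P|$. We have $\NK_n(R/|P|)=0$, since nilpotent ideals do not affect
$K_n$ for $n\le0$. So for each $y\in\NK_n(R)$ there is an $x\in\NK_n(RP)$ with
image $(y,0)$. The sequence of $(R,RP)$-bimodules
$$0\to R\xrightarrow{\ \theta\ }RP\to RP/(\theta)\to0$$
is exact, and its terms are free over $R$. Additivity gives $\res_1^Px=y$, as
claimed.

For a proper subgroup $Q$ we have $\res^P_1\ind_Q^P=[P:Q]\res^Q_1=0$. Hence
$\overline{\NK}_n(RP)$ maps onto $t\bF_p[t]$. For $n>0$, take the $n$-fold
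suspension ring of $R_0$ (see \cite[\S2]{HL}).
\qed
\end{example}

\begin{proof}[Proof of Theorem E]
Each map $\Psi_g$ factors through induction from $P\times\la g\ra$. So
$\overline{\NK}_n(RG)=0$ unless $G$ is $p$-elementary, as in \cite{HL}. Let
$G=C\times P$, with $C$ cyclic of order prime to $p$. Theorem B gives
$$\NK_n(RG)_{(p)}\cong\bZ[C]\otimes\NK_n(RP)_{(p)},$$
compatibly with induction from the subgroups $C'\times P'$. Thus
$\overline{\NK}_n(RG)$ is a sum of copies of $\overline{\NK}_n(RP)$, one for
each generator of $C$. Part (ii) follows from Example~\ref{milnor}. Part (i)
follows from Example~\ref{swan} and the vanishing of $\NK_0(\bZ P)$ for
$|P|\le p$ \cite{BM}.
\end{proof}

\section{Transfers for Rings and Ring Spectra}\label{seven}

We now let $R$ be a connective ring spectrum with an action of $\Gamma$. This
includes ordinary rings. For a submonoid $H\subseteq\Gamma$, let $RH$ be
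$R\wedge H_+$ with the skew multiplication. Its $K$-theory is that of the
category $\Perf(RH)$ of perfect modules. A finite set $X$ with group action
acts through the functor $X_+\wedge-$.

Kirstein and Kremer \cite{KK} prove the twisted Bass--Heller--Swan theorem for
an automorphism of a stable $\infty$-category. It gives \eqref{bhs} and
\eqref{bhs2} in this setting. We also use the accompanying description of the
Nil-term (\cite{Gra}, \cite{LS} for rings, and \cite{KK} in general). For
$d(H)>0$, the kernel $\cN(H)$ of the localization $\Perf(RH^-)\to\Perf(RH)$ is
the category of pairs $(Q,f)$, where $Q\in\Perf(RH^0)$ and $f$ is a nilpotent
semilinear endomorphism. The boundary map $\partial$ of this localization
carries the summand $\NK_n(RH^0,\beta)$ of \eqref{bhs} isomorphically onto the
kernel of the forgetful map
$$\varepsilon\colon K_{n-1}(\cN(H))\to K_{n-1}(RH^0).$$

\begin{proof}[Proof of Lemma~\ref{mackey}]
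We may assume that $d(\Delta)>0$. The decomposition of $RH$ along double cosets
shows that $K_n(RH)_{(p)}$ is a Mackey functor. Let $M^0(H)$ and $M^+(H)$ be
the images in it of $K_n(RH^0)_{(p)}$ and $K_n(RH^+)_{(p)}$. By \eqref{bhs} we
have $N_n=M^+/M^0$. Both subfunctors are preserved by induction and
conjugation, and it remains to consider transfers.

Let $J\le H$ have finite index. Choose representatives $h_i$ of the cosets
$Jh$ in the set $B=\{h\in H\mid 0\le\deg h<d(J)\}$. Then $H^+=\coprod J^+h_i$
and $B=\coprod J^0h_i$, and $B$ is closed under right multiplication by $H^0$.
So $RH^+$ and $RB$ are free of finite rank over $RJ^+$ and $RJ^0$,
respectively, and
$$RJ\otimes_{RJ^+}RH^+\simeq RH,\qquad RJ\otimes_{RJ^0}RB\simeq RH .$$
These are equivalences of $(RJ,RH^+)$-bimodules and of $(RJ,RH^0)$-bimodules.
They show that the transfer maps $M^+(H)$ into $M^+(J)$ and $M^0(H)$ into
$M^0(J)$.
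\end{proof}

\begin{proof}[Proof of Lemma~\ref{farrell}]
Assume that $d(H)>0$, and let $J$ be the subgroup of index $m$ in $H$ which
contains $H^0$. It suffices to show that $\res^H_Jx=0$ for large $m$. By the
bimodule equivalence above, with $H^-$ in place of $H^+$, restriction gives a
map of localization sequences. On the kernels it is $F_m(Q,f)=(Q,f^m)$. Since
$\partial$ is injective on $N_n(J)$, we need only show that $F_m$ kills a given
$y\in\ker\varepsilon$ for large $m$.

We adapt the usual filtration argument \cite{St}, \cite{Gru}. Let $\cN_l$ be
the stable category of triples $(Q,f,h)$, where $h$ is a null-homotopy of
$f^l$. Composing $h$ with $f$ gives functors $\cN_l\to\cN_{l+1}$. The functor
$\colim_l\cN_l\to\cN(H)$ is essentially surjective. On mapping spectra, the
fibre of $\cN_l\to\cN(H)$ is the double loop spectrum of the spectrum of
$l$-fold semilinear maps $Q\to Q'$. The transition maps on these fibres are
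given by composition with a nilpotent endomorphism, so their colimit is zero.
Hence $\colim_l\cN_l\simeq\cN(H)$.

As $K$-theory commutes with filtered colimits, $y$ comes from some $\cN_l$. For
$m\ge l$, the restriction of $F_m$ to $\cN_l$ is equivalent to
$(Q,f,h)\mapsto(Q,0)$. So $F_my$ is the image of $\varepsilon(y)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dress}]
The $[F/E]$ with $E$ $p$-hyperelementary span an ideal $I$ of the localized
Burnside ring of $F$. By hyperelementary induction (Artin induction if $p=0$),
some $b\in I$ maps to $1$ in $G_0(\bQ F)_{(p)}$; see \cite{Dr}. The kernel of
$G_0(\bZ F)\to G_0(\bQ F)$ has square zero \cite{Sw2}. So $c=(1-b)^2$ maps to
zero in the localized Swan ring $G_0(\bZ F)_{(p)}$.

Let $\mathrm H\bZ$ denote the Eilenberg--Mac\,Lane spectrum. Suppose first that
$R$ is an $\mathrm H\bZ$-algebra on which $\Gamma$ acts linearly, for example a
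ring. Tensoring with a $\bZ F$-lattice preserves perfect $RH$-modules. By
additivity the Burnside ring acts through the Swan ring, so $c$ acts as zero on
$K_*(RH)_{(p)}$.

In general we use a theorem of Dundas \cite{Du} (see also \cite{DR}). For a
connective ring spectrum $A$ and $r\ge1$, the map
$$\bK(A)\to\holim_{\emptyset\ne S\subseteq\{1,\dots,r\}}
\bK(A\wedge\mathrm H\bZ^{\wedge S})$$
is an isomorphism on $\pi_n$ once $r$ exceeds a bound depending only on $n$.
This holds equally for non-connective $K$-theory, since all the rings involved
have the same $\pi_0$, and hence the same negative $K$-groups. Take $A=RH$. The
functors $X_+\wedge-$ commute with change of coefficients, so $c$ acts on the
localization of this finite diagram. By the first case it acts as zero on the
homotopy groups of each term on the right. The spectral sequence of the
homotopy limit has $r$ columns. So $c^r$ acts as zero on $K_n(RH)_{(p)}$, for
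all $H\le\Delta$. The element $1-c^r$ lies in $I$, and acts as the identity.
\end{proof}

\begin{proof}[Proof of Theorem F]
Sections \ref{two}--\ref{five} use the coefficients only through \eqref{bhs},
\eqref{bhs2} and Lemmas \ref{mackey}--\ref{dress}. All of these now hold for
connective ring spectra. The maps $\sigma_{g,k}$ are induced by homomorphisms
of monoids, so they are defined for such coefficients as well.
\end{proof}

\end{document}
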